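\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Concentration of the spectral norm along the whole Erd\H{o}s-R\'enyi process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_p$ be the spectral norm of the adjacency matrix of the Erd\H{o}s-R\'enyi random graph process at time $p$. We prove that $\sup_{p\in[0,1]}|\lambda_p-\E\lambda_p|$ has bounded expectation and sub-Gaussian tails. This answers a question of Lugosi, Mendelson, and Zhivotovskiy, who treated the range $p\ge C\log n/n$. We also find the limit law of the supremum. The main ingredient is the inequality $\var(\lambda_p)\le C(p+(1+\E\lambda_p)^{-2})$, valid for all $n$ and $p$. Finally, we show that the bound $\var(\lambda_p)=O(p)$ has a sharp threshold at $np=2\sqrt{\log n/\log\log n}$.
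\end{abstract}

\section{Introduction}

Attach independent random variables $U_{i,j}$, uniform on $[0,1]$, to the $N=\binom n2$ pairs of elements of $[n]=\{1,\dots,n\}$, and let $G_p$ be the graph formed by the pairs with $U_{i,j}<p$. Each $G_p$ has the law of $G(n,p)$, and the increasing family $(G_p)_{p\in[0,1]}$ is the \emph{Erd\H{o}s-R\'enyi random graph process}. We write $A_p$ for the adjacency matrix of $G_p$ and $\lambda_p=\|A_p\|$ for its spectral norm, which is also its largest eigenvalue.

Much is known for a single value of $p$. F\"uredi and Koml\'os \cite{FK} proved that $\lambda_p$ is asymptotically normal when $p$ is fixed. Krivelevich and Sudakov \cite{KS} showed that, with probability tending to one,
\begin{equation}\label{eq:KS}
\lambda_p=(1+o(1))\max\{\sqrt\Delta,np\}
\end{equation}
whenever the maximum tends to infinity, where $\Delta$ is the largest degree. For finer descriptions of the spectral edge, see Erd\H{o}s, Knowles, Yau, and Yin \cite{EKYY}, Benaych-Georges, Bordenave, and Knowles \cite{BBK}, Alt, Ducatez, and Knowles \cite{ADK}, and Hiesmayr and McKenzie \cite{HM}. Alon, Krivelevich, and Vu \cite{AKV} proved that, for all $n$, $p$, and $t>0$,
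\begin{equation}\label{eq:AKV}
\PROB\{|\lambda_p-\E\lambda_p|>t\}\le Ce^{-ct^2}~.
\end{equation}

Lugosi, Mendelson, and Zhivotovskiy \cite{LMZ} showed that \eqref{eq:AKV} remains true for the supremum of the deviations over $p\ge 64\log n/n$. For
\[
Z_n=\sup_{p\in[0,1]}|\lambda_p-\E\lambda_p|
\]
they obtained $\E Z_n\le C\sqrt{\log\log n}$, and they asked whether uniform concentration needs any restriction on $p$. Our main result is that it does not:
\[
\E Z_n\le C\qquad\text{and}\qquad \PROB\{Z_n>t\}\le Ce^{-t^2/C}
\]
(Theorem \ref{thm:unif}). In fact $Z_n$ converges in distribution to an explicit limit (Theorem \ref{thm:limit}), so the asymptotically best constant in the first inequality is determined as well.

A second question of \cite{LMZ} concerns the variance. It is shown there that $\var(\lambda_p)\le Cp$ when $np\ge C\log^3n$, and Lei \cite{Lei} lowered the requirement to $np$ of order $\log n$. Put
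\[
L=\sqrt{\frac{\log n}{\log\log n}}~.
\]
We prove that the threshold for this bound is $np=2L$ (Theorem \ref{thm:threshold}), and we give a variance bound that holds for every $p$ (Theorem \ref{thm:var}).

The method of \cite{LMZ} requires the top eigenvector to be delocalized, which fails in sparse graphs. In that regime we do not try to locate the eigenvector. We reveal only a small fraction of the edges. They form a very subcritical graph, which has many automorphisms, and this forces the conditional expectation of $\lambda_p$ to be almost constant. It follows that $\lambda_p$ has almost no Fourier weight on low levels, and the Efron-Stein inequality improves by a factor of order $(\E\lambda_p)^2$. Separating low and high levels to gain on a variance bound goes back to Talagrand \cite{Tal}, and the use of symmetry to control low levels for graph properties goes back to Friedgut \cite{Fri}. The conditional expectation that we use is a directed noise operator, as in Keevash, Lifshitz, Long, and Minzer \cite{KLLM}.

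Section \ref{sec:results} contains the precise statements and Section \ref{sec:proofs} the proofs.

\section{Results}\label{sec:results}

\subsection{Uniform concentration for the random graph process}

\begin{theorem}\label{thm:unif}
There is an absolute constant $C$ such that, for all $n$ and all $t>0$,
\[
\E\sup_{p\in[0,1]}|\lambda_p-\E\lambda_p|\le C
\quad\text{and}\quad
\PROB\Big\{\sup_{p\in[0,1]}|\lambda_p-\E\lambda_p|>t\Big\}\le Ce^{-t^2/C}~.
\]
\end{theorem}

The next theorem identifies the limit. It shows in particular that the order $t^2$ of the exponent cannot be improved.

\begin{theorem}\label{thm:limit}
Let $B$ be a standard Brownian bridge and let $\xi$ be uniform on $[1/2,1]$ and independent of $B$. As $n\to\infty$,
\[
Z_n\longrightarrow\max\Big\{\sqrt2\sup_{p\in[0,1]}|B(p)|,\ \xi\Big\}
\]
in distribution, with convergence of all moments. In particular, for $t>0$,
\[
\lim_{n\to\infty}\PROB\{Z_n\le t\}=\min\{1,(2t-1)_+\}\sum_{j\in\mathbb Z}(-1)^je^{-j^2t^2}~.
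\]
\end{theorem}

Numerically, $\lim_n\E Z_n\approx1.24$. The variable $\xi$ comes from the arrival of the first edge. The bridge comes from the number of edges $|G_p|$, through the empirical process
\[
\alpha_n(p)=\frac2n\big(|G_p|-Np\big)~.
\]
Indeed, $\alpha_n$ approximates the centered norm uniformly as soon as $\E\lambda_p$ is large.

\begin{proposition}\label{prop:approx}
There is an absolute constant $C$ such that, for all $n$ and all $q\in[0,1]$,
\[
\E\sup_{p\in[q,1]}\big|\lambda_p-\E\lambda_p-\alpha_n(p)\big|\le C(1+\E\lambda_q)^{-1/7}~.
\]
\end{proposition}

The exponent $1/7$ has not been optimized. For $q=1/n$ the right-hand side tends to zero, so Donsker's theorem yields a functional central limit theorem for $\lambda_p$. A functional limit theorem for a different dynamics, in which edges switch on and off, is due to Hazra, Kriukov, and Mandjes \cite{HKM}.

\subsection{The variance of the spectral norm}

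The results above rest on the following inequality.

\begin{theorem}\label{thm:var}
There is an absolute constant $C$ such that, for all $n$ and all $p\in[0,1]$,
\[
\var(\lambda_p)\le C\Big(p+\frac1{(1+\E\lambda_p)^2}\Big)~.
\]
\end{theorem}

The second term cannot be replaced by a smaller order function of $\E\lambda_p$. To see this, fix $k\ge2$ and let $p=(k!)^{1/k}n^{-1-1/k}$. With probability tending to one, $G_p$ is a forest whose trees have at most $k$ edges. A star with $k$ edges is present with probability tending to $1-1/e$, and then $\lambda_p^2=k$. Otherwise $\lambda_p^2\le k-1/3$, because a tree that is not a star contains an induced path with three edges and so has second eigenvalue at least $0.6$. Thus $\var(\lambda_p)\ge c/k$ for large $n$, while $\E\lambda_p$ is of order $\sqrt k$.

Our last theorem says exactly where the variance drops to order $p$.

\begin{theorem}\label{thm:threshold}
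Let $\kappa>0$ be fixed, let $p=p_n<1$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\kappa>2$, then, uniformly over $np\ge\kappa L$,
\[
\var(\lambda_p)=2p(1-p)\big(1+O((np)^{-1/2})\big)~.
\]
\item[(ii)] If $\kappa<2$ and $np=\kappa L$, then $\var(\lambda_p)=n^{-(\kappa^2/2-1)_++o(1)}$. In particular, $\var(\lambda_p)/p\to\infty$.
\item[(iii)] If $\kappa>\sqrt2$, $np\ge\kappa L$, and $n^2(1-p)\to\infty$, then $(\lambda_p-M_p)/\sqrt{2p(1-p)}$ converges in distribution to a standard normal variable, where $M_p$ is a median of $\lambda_p$. If $\kappa>2$, then $M_p$ may be replaced by $\E\lambda_p$.
\end{enumerate}
\end{theorem}

Asymptotic normality was proved in \cite{EKYY} when $np$ exceeds a power of $\log n$, and by Diaconu \cite{Dia} when $n\min\{p,1-p\}\ge C\log^4n$. Part (iii) covers the range $np\gg\log n$ conjectured in these works (see the discussion in \cite{Dia}). It extends down to $np=(\sqrt2+\eps)L$, next to the point at which the maximum in \eqref{eq:KS} passes to the largest degree. We do not study the critical windows at $\kappa=\sqrt2$ and $\kappa=2$.

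\section{Proofs}\label{sec:proofs}

Sections \ref{sec:unif} and \ref{sec:limit} derive the uniform results from Theorem \ref{thm:var}. The proofs in Sections \ref{sec:var}--\ref{sec:deloc} do not depend on those two sections.

\subsection{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless a subscript says otherwise. Since $0\le\lambda_p\le n$, we may and do assume that $n$ is large in terms of all fixed parameters.

We identify a graph on $[n]$ with its edge set. Its norm $\lambda(G)$ is nondecreasing in $G$ and is at least $\sqrt\Delta$. The eigenvalues of a symmetric matrix are denoted by $\mu_1\ge\mu_2\ge\cdots$. When $p$ is fixed we write
\[
G=G_p,\quad A=A_p,\quad d=np,\quad W=A-\E A,\quad u=n^{-1/2}(1,\dots,1)^T,
\]
and $v$ is a nonnegative unit eigenvector of $A$ for $\lambda_p$. Since $\E A=duu^T-pI$, all eigenvalues of $A$ but the largest lie in $[-\|W\|-1,\|W\|]$.

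\medskip\noindent\emph{Concentration.}
For a function $f$ of graphs let $\partial_ef(G)=f(G+e)-f(G-e)$. This does not depend on whether $e\in G$, so the Efron-Stein inequality \cite{BLM} reads
\begin{equation}\label{eq:ES}
\var f(G)\le p(1-p)\sum_e\E(\partial_ef)^2=(1-p)\,\E\sum_{e\in G}(\partial_ef)^2~.
\end{equation}
For $e=ij\in G$, using $v$ as a test vector for $G-e$ gives $0\le\partial_e\lambda\le2v_iv_j\le1$. Hence
\begin{equation}\label{eq:infl}
\sum_{e\in G}\partial_e\lambda\le\lambda(G),\qquad\sum_{e\in G}(\partial_e\lambda)^2\le2,\qquad\var(\lambda_p)\le2~.
\end{equation}
By Talagrand's inequality \cite{BLM}, the bound \eqref{eq:AKV} holds for every convex $\sqrt2$-Lipschitz function of the edge indicators, for example for $\|Wu\|_2$ and $u^TWu$.

We also use a theorem of Le, Levina, and Vershynin \cite[Theorem 2.1]{LLV}. For $r\ge1$, with probability at least $1-n^{-r}$ the following holds. If all edges incident to any set of at most $10n/d$ vertices are deleted, and the remaining graph has adjacency matrix $A'$ and largest degree $\Delta'$, then
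\begin{equation}\label{eq:LLV}
\|A'-\E A\|\le Cr^{3/2}\big(\sqrt d+\sqrt{\Delta'}\big)~.
\end{equation}

\medskip\noindent\emph{Perturbation.}
Let $M$ be a symmetric $n\times n$ matrix, $x$ a unit vector, and $a=x^TMx$. Since $(M-\mu_1)(M-\mu_2)$ is positive semidefinite and $(M-\mu_1)(M-\mu_n)$ is negative semidefinite, we have Temple's inequality and its counterpart,
\begin{equation}\label{eq:temple}
(\mu_1-a)(a-\mu_2)\le\|Mx-ax\|_2^2\le(\mu_1-a)(a-\mu_n)~.
\end{equation}
If $y$ is a top eigenvector and $t>\mu_2$, expanding $x$ in an eigenbasis gives
\begin{equation}\label{eq:sin}
\sin\angle(x,y)\le\frac{\|Mx-tx\|_2}{t-\mu_2}~.
\end{equation}

\medskip\noindent\emph{Counting.}
A binomial variable with mean at most $\nu$ is at least $s$ with probability at most $(3\nu/s)^s$. Together with the independence of the numbers of neighbors that the vertices in one half of $[n]$ have in the other half, this gives
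\begin{equation}\label{eq:deg}
\PROB\{\Delta\ge s\}\le n\Big(\frac{3d}s\Big)^s,\qquad
\PROB\{\Delta<s\}\le\exp\Big(-\lfloor n/2\rfloor e^{-d}\Big(\frac d{3s}\Big)^s\Big)~,
\end{equation}
the latter for $p\le1/2$ and integers $1\le s\le n/2$. By Cayley's formula, the expected numbers of subgraphs of $G$ with $j$ edges that are trees, respectively connected and unicyclic, are at most
\begin{equation}\label{eq:count}
3n(3d)^j\qquad\text{and}\qquad(3d)^j~.
\end{equation}
A tree with $j$ edges has norm at most $\sqrt j$, with equality for the star.

\subsection{Proofs of Theorem \ref{thm:unif} and Proposition \ref{prop:approx}}\label{sec:unif}

Write $m(p)=\E\lambda_p$, $X_p=\lambda_p-m(p)$, and $p_*=n^{-2/3}$. We begin with the dense part of the process.

\begin{lemma}\label{lem:dense}
We have $m(p_*)\le2n^{1/3}$ and, with probability at least $1-n^{-2}$,
\[
\sup_{p\ge p_*}|X_p-\alpha_n(p)|\le3n^{-1/7}~.
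\]
\end{lemma}

\begin{proof}
Fix $p\ge p_*$ and note that $\E\|Wu\|_2^2=(n-1)p(1-p)$. By \eqref{eq:deg}, \eqref{eq:LLV} with no edges deleted, and Talagrand's inequality, with probability at least $1-Cn^{-5}$,
\[
\|W\|\le C\sqrt d,\qquad|u^TWu|+\big|\|Wu\|_2-\sqrt{d(1-p)}\big|\le C\sqrt{\log n}~.
\]
Apply \eqref{eq:temple} with $M=A$ and $x=u$. Here $a=2|G_p|/n=d+O(\sqrt{\log n})$, both $\mu_2$ and $\mu_n$ are $O(\sqrt d)$, and
\[
\|Au-au\|_2^2=\|Wu\|_2^2-(u^TWu)^2=d(1-p)+O(\sqrt{d\log n})~.
\]
Hence $\lambda_p-2|G_p|/n=1-p+O(n^{-1/6}\sqrt{\log n})$.

Take a union bound over a grid in $[p_*,1]$ with at most $2n^2$ points and mesh at most $n^{-2}$. With probability at least $1-n^{-3}$, no cell of the grid contains more than $\log n$ of the $U_{i,j}$. Since $\lambda_p$ and $|G_p|$ are nondecreasing in $p$, we obtain, with probability at least $1-n^{-2}$,
\[
\sup_{p\ge p_*}\big|\lambda_p-2|G_p|/n-(1-p)\big|\le n^{-1/7}~.
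\]
The left-hand side never exceeds $n$, so $|m(p)-(n-1)p-(1-p)|\le2n^{-1/7}$ for all $p\ge p_*$. Both claims follow.
\end{proof}

For $p\le p_*$ the lemma gives $p\le9(1+m(p))^{-2}$, so Theorem \ref{thm:var} becomes
\begin{equation}\label{eq:varsparse}
\var(\lambda_p)\le C(1+m(p))^{-2},\qquad p\le p_*~.
\end{equation}
We discretize as in the proof of the $\sqrt{\log\log n}$ bound in \cite{LMZ}. Let $q<p_*$ and $0<\eps\le1$. The function $m$ is continuous and nondecreasing, so there are $q=p_0\le\dots\le p_J=p_*$ with $m(p_j)=m(q)+j\eps$ for $j<J$ and $m(p_J)-m(p_{J-1})\le\eps$. By monotonicity of $\lambda_p$,
\begin{equation}\label{eq:grid}
\sup_{p\in[q,p_*]}|X_p|\le\eps+\max_{j\le J}|X_{p_j}|~.
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{thm:unif}.}
It suffices to prove the tail bound, and we may assume $t\ge1$. Take $q=0$ and $\eps=1$. By \eqref{eq:varsparse} and \eqref{eq:AKV},
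\[
\PROB\{|X_{p_j}|>t\}\le C\min\{(1+j)^{-2},e^{-ct^2}\}\le C(1+j)^{-3/2}e^{-ct^2/4}~.
\]
Summing over $j$ shows that $\PROB\{\sup_{p\le p_*}|X_p|>t+1\}\le Ce^{-ct^2}$. The Dvoretzky-Kiefer-Wolfowitz inequality, in the form due to Massart \cite{Mas}, gives $\PROB\{\|\alpha_n\|_\infty>t\}\le2e^{-t^2}$. With Lemma \ref{lem:dense} we get
\[
\PROB\{Z_n>t+3\}\le Ce^{-ct^2}+n^{-2}~.
\]
On the other hand, the same discretization of all of $[0,1]$ uses at most $n+1$ points, so $\PROB\{Z_n>t+3\}\le Cne^{-ct^2}$ by \eqref{eq:AKV}. It remains to note that $\min\{n^{-2},ne^{-ct^2}\}\le e^{-2ct^2/3}$. \qed

\medskip\noindent{\bf Proof of Proposition \ref{prop:approx}.}
Let $Q=1+m(q)\le n$. By Lemma \ref{lem:dense} and the trivial bound $|X_p-\alpha_n(p)|\le2n$, the range $p\ge p_*$ contributes at most $Cn^{-1/7}$. If $q<p_*$, then \eqref{eq:grid} and \eqref{eq:varsparse} give
\[
\E\sup_{p\in[q,p_*]}|X_p|\le\eps+\Big(\sum_j\var(\lambda_{p_j})\Big)^{1/2}\le\eps+C(\eps Q)^{-1/2}~,
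\]
which is at most $CQ^{-1/3}$ for $\eps=Q^{-1/3}$. Finally, $\alpha_n(p)/(1-p)$ is a martingale, so Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\sup_{p\le p_*}|\alpha_n(p)|\le C\sqrt{p_*}=Cn^{-1/3}~.
\end{equation}
Adding the three bounds completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

For fixed $k\ge1$ let $q_k=n^{-1-2/(2k+1)}$. By \eqref{eq:count} and \eqref{eq:deg}, with probability tending to one $G_{q_k}$ has no cycle, has no tree with $k+1$ edges, and has a vertex of degree $k$. In that case $\lambda_{q_k}=\sqrt k$. Since the variance is bounded, $\lambda_{q_k}\to\sqrt k$ in $L^1$ as well. For $p\in[q_j,q_{j+1}]$, both $\lambda_p$ and $m(p)$ lie between their values at the endpoints. Therefore, for fixed $k$,
\begin{equation}\label{eq:middle}
\sup_{p\in[q_1,q_k]}|X_p|\le\sqrt2-1+o_{\PROB}(1)~.
\end{equation}

Let $\tau=\min U_{i,j}$ and $\psi(p)=\PROB\{\tau<p\}$. With probability tending to one, $\tau<q_1$ and $\lambda_p=\IND_{\{\tau<p\}}$ for all $p\le q_1$. For these $p$ we also have $0\le m(p)-\psi(p)\le\E(\lambda_{q_1}-1)_+\to0$. Hence
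\[
\sup_{p\le q_1}|X_p|=\xi_n+o_{\PROB}(1),\qquad\text{where }\xi_n=\max\{\psi(\tau),1-\psi(\tau)\}~.
\]
The variable $\xi_n$ is uniform on $[1/2,1]$. As $\sqrt2-1<1/2$, the range in \eqref{eq:middle} does not affect the supremum. By Proposition \ref{prop:approx} and \eqref{eq:doob},
\[
\limsup_{n\to\infty}\E\Big|\sup_{p\ge q_k}|X_p|-\|\alpha_n\|_\infty\Big|\le Ck^{-1/14}~.
\]
Since $k$ is arbitrary, $Z_n-\max\{\xi_n,\|\alpha_n\|_\infty\}\to0$ in probability.

It remains to find the joint limit. Map the $N-1$ variables $U_{i,j}$ other than the smallest one to $(U_{i,j}-\tau)/(1-\tau)$. The images are independent, uniform on $[0,1]$, and independent of $\tau$. Let $Y(s)$ be the number of them below $s$. For $p=\tau+(1-\tau)s$ with $s>0$ we have $|G_p|=1+Y(s)$, while $|G_p|=0$ for $p\le\tau$. Hence
\[
\Big|\|\alpha_n\|_\infty-\frac2n\sup_{s\in[0,1]}|Y(s)-(N-1)s|\Big|\le\frac{2(1+N\tau)}n~,
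\]
and the right-hand side tends to zero in $L^1$. By Kolmogorov's theorem and $2\sqrt N/n\to\sqrt2$, the pair $(\xi_n,\|\alpha_n\|_\infty)$ converges in distribution to $(\xi,\sqrt2\|B\|_\infty)$ with independent coordinates. The stated formula follows from Kolmogorov's series for the law of $\|B\|_\infty$, and the moments converge by Theorem \ref{thm:unif}. \qed

\subsection{Proof of Theorem \ref{thm:var}}\label{sec:var}

The sparse case is contained in the following lemma, which is the heart of the paper.

\begin{lemma}\label{lem:super}
Let $0<d\le\log n$, and put
\[
b=\frac{\log n}{\min\{d,1\}},\qquad k=\Big\lfloor\frac{\log n}{100\log b}\Big\rfloor,\qquad f=\min\{\lambda,k\}~.
\]
If $k\ge4$, then $\var f(G)\le C/k$.
\end{lemma}

\begin{proof}
We use throughout that $b^k\le n^{0.01}$, $1/b\le d\le b$, and $10(k+1)\le b$. Clearly $0\le\partial_ef\le\partial_e\lambda\le1$. If $\partial_ef(G)>0$ for some $e\in G$, then $\lambda(G-e)<k$, and so $\lambda(G)\le k+1$. By \eqref{eq:infl}, every graph $G$ therefore satisfies
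\begin{equation}\label{eq:trunc}
\sum_{e\in G}\partial_ef(G)\le k+1,\quad\text{and the sum vanishes unless }\Delta(G)\le(k+1)^2~.
\end{equation}

\emph{Step 1: planting a tree.} Let $T$ be a fixed tree with vertices in $[n]$ and $j\le3k$ edges, and let $e\in T$. There are at least $n^{j+1}/2$ injections $\phi$ of the vertex set of $T$ into $[n]$. By symmetry, each of them satisfies
\[
\E\big[\IND_{\{\phi(T)\subset G\}}\partial_{\phi(e)}f(G)\big]=p^j\,\E\,\partial_ef(G\cup T)~.
\]
A given edge of $G$ is the image of $e$ under at most $2\Delta^{j-1}$ injections with $\phi(T)\subset G$. Summing over $\phi$ and using \eqref{eq:trunc},
\[
\E\,\partial_ef(G\cup T)\le\frac{4(k+1)^{2j-1}}{nd^j}\le\frac{b^{9k}}n~.
\]
Now add the edges of $T$ to $G$ one at a time, in such a way that the added edges always form a tree. Applying the last bound to each of these trees gives
\begin{equation}\label{eq:planttree}
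\E f(G\cup T)-\E f(G)\le3kb^{9k}/n\le n^{-0.9}~.
\end{equation}

\emph{Step 2: planting a cycle.} Let $H$ be a fixed connected unicyclic graph with at most $k$ edges. We claim that
\begin{equation}\label{eq:plantcycle}
\E\,\partial_ef(G\cup H)\le3n^{-0.9}\qquad\text{for all }e\in H~.
\end{equation}
The idea is that an edge closing a cycle is worth less than a star at one of its endpoints. Let $xy$ be an edge of the cycle, and let $S$ be a fixed set of $2k$ vertices outside $H$. Let $T_x$ be the tree obtained from $H-xy$ by joining $x$ to all of $S$, and define $T_y$ in the same way. If $G$ has no edge between $\{x,y\}$ and $S$, then
\begin{equation}\label{eq:switch}
f(G\cup H)\le\max\{f(G\cup T_x),f(G\cup T_y)\}~.
\end{equation}
To prove this, let $w$ be a nonnegative unit top eigenvector of $G\cup H$ and let $t=f(G\cup H)$. By symmetry assume $w_x\ge w_y$. Let $A'$ be the adjacency matrix of the graph obtained from $G\cup H$ by deleting $xy$ and joining $x$ to $S$, and put $M=A'-tI$. Since $t\le\lambda(G\cup H)$ and $t\le k$,
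\[
w^TMw\ge-2w_x^2,\qquad(Mw)_s\ge w_x\ \text{ for }s\in S,\qquad\IND_S^TM\IND_S\ge-2k^2~.
\]
The nonzero vector $z=w+(w_x/k)\IND_S$ thus satisfies $z^TMz\ge-2w_x^2+4w_x^2-2w_x^2=0$. Hence $\|A'\|\ge t$. As $A'$ is the adjacency matrix of a subgraph of $G\cup T_x$, this proves \eqref{eq:switch}.

An edge between $\{x,y\}$ and $S$ is present with probability at most $4kp$, and $0\le f\le k$. So \eqref{eq:planttree} and \eqref{eq:switch} give
\[
\E f(G\cup H)-\E f(G)\le2n^{-0.9}+4k^2p~.
\]
Finally, $\partial_ef(G\cup H)\le f(G\cup H)-f(G)+\IND_{\{e\in G\}}$ for $e\in H$. Since $p\le\log n/n$, the claim \eqref{eq:plantcycle} follows.

\emph{Step 3: conditioning on a subcritical subgraph.} Let $q=p/b^5$ and $F=G_q$, so that $b^{-6}\le nq\le b^{-4}$. Define
\[
h(F)=\E[f(G)\mid F],\qquad a_e=\E[\partial_ef(G)\mid F]~.
\]
We show that
\begin{equation}\label{eq:varh}
\var\,h(F)\le3b^{1-k}~.
\end{equation}
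Given $F$, the graph $G$ is distributed as the union of $F$ and an independent Erd\H{o}s-R\'enyi graph with parameter $(p-q)/(1-q)$. Hence $0\le\partial_eh(F)\le a_e\le1$ for $e\in F$, and $a_e$ is constant on each orbit of the automorphism group of $F$. Also, $\sum_{e\in F}a_e\le k+1$ by \eqref{eq:trunc}. By \eqref{eq:ES}, $\var\,h(F)\le\E\sum_{e\in F}a_e^2$. We split this sum according to the component of $F$ that contains $e$.

(a) \emph{Trees with at most $k$ edges.} For a tree $T$ with $1\le j\le k$ edges, let $Y_T$ count the components of $F$ isomorphic to $T$. Then
\[
\E Y_T\ge\binom n{j+1}q^j(1-q)^{(j+1)n}\ge\frac{n(nq)^j}{2(j+1)^{j+1}}\ge\frac{nb^{-8k}}2\ge2n^{0.9}~.
\]
Changing one edge changes $Y_T$ by at most $2$, so $\var(Y_T)\le4Nq\le n$ by \eqref{eq:ES}. There are at most $b^k$ isomorphism types. By Chebyshev's inequality, with probability at least $1-b^kn^{-0.8}$, all $Y_T$ are at least $n^{0.9}$. In that case every edge of the present class has an orbit of size at least $n^{0.9}$, and so $a_e\le(k+1)n^{-0.9}$. The class contributes at most
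\[
(k+1)^2n^{-0.9}+(k+1)b^kn^{-0.8}\le n^{-1/2}~.
\]

(b) \emph{Components with more than $k$ edges.} Since $a_e^2\le a_e$, this class contributes at most
\[
\E\sum_{e\in G}\partial_ef(G)\,\PROB\{e\text{ lies in a connected set of $k$ edges of }F\mid G\}~.
\]
By \eqref{eq:trunc} we may assume that the line graph of $G$ has degrees at most $2(k+1)^2\le b^2$. A connected set of $k$ edges containing $e$ is the range of a walk of $2(k-1)$ steps from $e$ in the line graph, so $G$ has at most $b^{4k}$ such sets. Given $G$, each of them is contained in $F$ with probability $b^{-5k}$. The contribution is therefore at most $(k+1)b^{-k}\le b^{1-k}$.

(c) \emph{Components with at most $k$ edges that contain a cycle.} Each edge of this class lies in a connected unicyclic $H\subset F$ with at most $k$ edges. Conditionally on $H\subset F$, the graph $G$ has the unconditional law of $G\cup H$. Thus $\E[a_e\mid H\subset F]\le3n^{-0.9}$ for $e\in H$, by \eqref{eq:plantcycle}. By \eqref{eq:count}, the class contributes at most $3n^{-0.9}\sum_{j\ge3}j(3nq)^j\le n^{-1/2}$.

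Since $n^{-1/2}\le b^{-k}$, the three bounds give \eqref{eq:varh}.

\emph{Step 4: Fourier expansion.} Let $\chi_e^p=(\IND_{\{e\in G_p\}}-p)/\sqrt{p(1-p)}$. Expand
\[
f(G)=\sum_I\hat f(I)\prod_{e\in I}\chi_e^p
\]
in this orthonormal basis, where $I$ runs over all sets of pairs. A direct computation gives $\E[\chi_e^p\mid F]=\sqrt\theta\,\chi_e^q$, where $\theta=\frac{q(1-p)}{p(1-q)}\in[b^{-6},1]$. By independence of the coordinates and by \eqref{eq:infl},
\[
\sum_{I\ne\emptyset}\theta^{|I|}\hat f(I)^2=\var\,h(F),\qquad
\sum_I|I|\hat f(I)^2=p(1-p)\sum_e\E(\partial_ef)^2\le2~.
\]
Use the first relation for $1\le|I|\le k/12$ and the second for $|I|>k/12$. With \eqref{eq:varh} and $k\ge4$,
\[
\var f(G)\le b^{k/2}\cdot3b^{1-k}+\frac{24}k\le\frac Ck~.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:var}.}
For $d\ge3L$ the claim follows from Theorem \ref{thm:threshold}(i), proved in the next section. Let $0<d<3L$, and let $b$ and $k$ be as in Lemma \ref{lem:super}. We first check that
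\begin{equation}\label{eq:mean}
\E\lambda_p\le C\sqrt{k+1}~.
\end{equation}
As the variance is bounded, it suffices to bound $\lambda_p$ by $C\sqrt{k+1}$ with probability at least $1/2$.

If $d\ge1/\log n$, then $k+1\ge L^2/200$. By \eqref{eq:KS} and \eqref{eq:deg}, $\lambda_p\le\lambda_{3L/n}\le4L$ with probability tending to one.

If $d<1/\log n$, then $b\le d^{-2}$, and so $3d\le b^{-1/3}$. Take $j=600(k+1)$, so that $3n(3d)^j\le3/n$. By \eqref{eq:count}, with probability tending to one $G$ has no cycle and no tree with $j$ edges, and then $\lambda_p\le\sqrt j$. This proves \eqref{eq:mean}.

If $k$ is below a suitable absolute constant, the theorem follows from \eqref{eq:mean} and $\var(\lambda_p)\le2$. Otherwise $k\ge4$ and $\E\lambda_p\le k/2$. Then Lemma \ref{lem:super}, \eqref{eq:AKV}, and \eqref{eq:mean} give
\[
\var(\lambda_p)\le2\var f(G)+2\E(\lambda_p-k)_+^2\le\frac Ck\le\frac C{(1+\E\lambda_p)^2}~.
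\]
\qed

\subsection{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

As in \cite{LMZ}, we combine the Efron-Stein inequality with delocalization. Here only a moment bound on the eigenvector is needed. Fix $\gamma\in(0,1/4)$, put $g=\gamma d/2$, and define
\[
\cG=\big\{\|W\|\le(1-\gamma)d,\ \ u^TAu\ge(1-\gamma/4)d\big\}~.
\]
On $\cG$ we have $\mu_2(A)\le(1-\gamma)d$ and $\mu_1(A)-\mu_2(A)\ge g$. The next two lemmas are proved in Section \ref{sec:deloc}.

\begin{lemma}\label{lem:gap}
Fix $\kappa\ge1$ and $\beta\in(0,1)$. Uniformly over $d\ge\kappa L$,
\[
\PROB\{\|W\|>\beta d\}\le n^{1-\beta^2\kappa^2/2+o(1)}+n^{-3}~.
\]
\end{lemma}

\begin{lemma}\label{lem:deloc}
For each fixed integer $r\ge2$ and all $d\ge L$,
\[
\E\big[\|v\|_r^r\IND_{\cG}\big]\le C_{\gamma,r}\,n^{1-r/2}~.
\]
\end{lemma}

Let $\kappa>\sqrt2$ and $d\ge\kappa L$. Let $\cB$ be the event that $G$ differs in at most one edge from a graph outside $\cG$. On $\cB$, either $\|W\|>(1-2\gamma)d$ or $2|G|/n<(1-\gamma/8)d$. By Lemma \ref{lem:gap} and Chernoff's bound,
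\begin{equation}\label{eq:bad}
\PROB\{\cG^c\}\le\PROB\{\cB\}\le n^{1-(1-2\gamma)^2\kappa^2/2+o(1)}+2n^{-3}~.
\end{equation}

We bound the variance of $R=\lambda(G)-2|G|/n$. Suppose that $\cG$ holds, and let $A'$ be $A$ with the state of $e=ij$ flipped. Then
\[
v^TA'v=\lambda_p\pm2v_iv_j,\qquad\|A'v-\lambda_pv\|_2^2=v_i^2+v_j^2,\qquad v^TA'v-\mu_2(A')\ge g-2\ge g/2~.
\]
The first inequality in \eqref{eq:temple} gives $0\le\mu_1(A')-v^TA'v\le2(v_i^2+v_j^2)/g$. Whichever the state of $e$, it follows that $|\partial_e\lambda-2v_iv_j|\le2(v_i^2+v_j^2)/g$. Therefore, on $\cG$,
\begin{align*}
\sum_e(\partial_eR)^2&\le8\sum_{i<j}\Big(v_iv_j-\frac1n\Big)^2+\frac8{g^2}\sum_{i<j}(v_i^2+v_j^2)^2\\
&\le8\sin^2\angle(u,v)+\frac{16n}{g^2}\|v\|_4^4~.
\end{align*}
By \eqref{eq:sin} with $t=(n-1)p$, we have $\sin\angle(u,v)\le\|Wu\|_2/g$ on $\cG$. Since $\E\|Wu\|_2^2\le d$, Lemma \ref{lem:deloc} yields
\begin{equation}\label{eq:good}
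\E\Big[\IND_{\cG}\sum_e(\partial_eR)^2\Big]\le\frac{C_\gamma}d~.
\end{equation}
If $G\notin\cG$, then $G+e\in\cB$. Also, $(\partial_eR)^2\le(\partial_e\lambda)^2+4/n^2$. So, by \eqref{eq:infl},
\[
p\sum_e\E\big[\IND_{\cG^c}(\partial_eR)^2\big]\le\E\Big[\IND_{\cB}\sum_{e\in G}(\partial_eR)^2\Big]\le4\PROB\{\cB\}~.
\]
The Efron-Stein inequality now gives
\begin{equation}\label{eq:varR}
\var(R)\le(1-p)\Big(\frac{C_\gamma}n+4\PROB\{\cB\}\Big)~.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
Choose $\gamma$ with $(1-2\gamma)\kappa>2$. Then \eqref{eq:bad} and \eqref{eq:varR} give $\var(R)\le C_\kappa p(1-p)/d$. Since $\var(2|G|/n)=2(1-1/n)p(1-p)$, the claim follows from the triangle inequality in $L^2$.

\medskip\noindent\emph{Proof of (ii).}
For $\kappa\le\sqrt2$ the upper bound follows from $\var(\lambda_p)\le2$. For $\sqrt2<\kappa<2$ it follows from \eqref{eq:bad} and \eqref{eq:varR}, as $\gamma$ is arbitrarily small.

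For the lower bound, \eqref{eq:deg} shows that, for every fixed $t>\sqrt2$,
\[
\PROB\{\Delta\ge t^2L^2\}=n^{1-t^2/2+o(1)}~.
\]
Let $t_0=\max\{\kappa,\sqrt2\}$ and $t>t_0$. By \eqref{eq:KS}, $\lambda_p\le(t_0+o(1))L$ with probability tending to one. On the other hand, $\lambda_p\ge\sqrt\Delta\ge tL$ with probability $n^{1-t^2/2+o(1)}$. Hence $\var(\lambda_p)\ge n^{1-t^2/2+o(1)}$. Now let $t$ decrease to $t_0$.

\medskip\noindent\emph{Proof of (iii).}
Choose $\gamma$ and $\delta\in(0,1/10)$ with $(1-2\gamma)^2\kappa^2/2>1+5\delta$. Define
\[
\tilde\lambda(G)=\max\big\{x^TAx:\ \|x\|_2=1,\ \|x\|_\infty\le n^{-1/2+\delta}\big\},\qquad\tilde R=\tilde\lambda(G)-2|G|/n~,
\]
and let $\cH=\cG\cap\{\|v\|_\infty\le n^{-1/2+\delta}/2\}$. By \eqref{eq:bad}, Markov's inequality, and Lemma \ref{lem:deloc} with $r\ge5+1/\delta$, we have $\PROB\{\cH^c\}=O(n^{-5\delta})$.

On $\cH$, let $v'$ be the nonnegative unit top eigenvector after one edge is flipped. By \eqref{eq:sin}, $\|v'-v\|_2\le4\|v\|_\infty/g$, so $\|v'\|_\infty\le n^{-1/2+\delta}$. Thus $\tilde R=R$ and $\partial_e\tilde R=\partial_eR$ for all $e$ on $\cH$. For every graph, $|\partial_e\tilde R|\le4n^{-1+2\delta}$. Hence \eqref{eq:ES} and \eqref{eq:good} give
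\[
\var(\tilde R)\le p(1-p)\big(C_\gamma/d+8n^{4\delta}\PROB\{\cH^c\}\big)=o(p(1-p))~.
\]
Consequently,
\[
\lambda_p=2|G|/n+\E\tilde R+o_{\PROB}\big(\sqrt{p(1-p)}\big)~.
\]
Since $Np(1-p)\to\infty$, the central limit theorem applies to $|G|$. The limit is normal, so we may center at a median. For $\kappa>2$, the bound on $\var(R)$ in the proof of (i) allows us to center at the mean. \qed

\subsection{Spectral gap and delocalization bounds}\label{sec:deloc}

The first proof separates the vertices of high degree from the rest of the graph, as is done in \cite{KS,BBK}.

\medskip\noindent{\bf Proof of Lemma \ref{lem:gap}.}
Fix a small $\delta>0$. We show that, with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:Wbound}
\|W\|\le\sqrt\Delta+C\sqrt\delta\,d~.
\end{equation}
This suffices. Indeed, $\delta$ is arbitrary, and \eqref{eq:deg} gives $\PROB\{\Delta\ge t^2d^2\}\le n^{1-t^2\kappa^2/2+o(1)}$ for every fixed $t>0$, uniformly over $d\ge\kappa L$.

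Call a vertex a \emph{hub} if its degree exceeds $\delta d^2$. If $d\ge\log n$, then with probability at least $1-n^{-4}$ there are no hubs, and \eqref{eq:Wbound} follows from \eqref{eq:LLV}. Let $L\le d\le\log n$ and $\ell=\lceil36/\delta\rceil$. Each of the following three statements fails with probability at most $n^{-4}$.

\begin{itemize}
\item \emph{There are fewer than $s=\lceil n/d\rceil$ hubs.} A set of $s$ hubs meets at least $s\delta d^2/2$ edges. The probability that some set of $s$ vertices does so is at most $\binom ns(6/(\delta d))^{s\delta d^2/2}\le2^{-s}$.

\item \emph{Every vertex has fewer than $\ell$ hubs within distance two.} Otherwise some tree in $G$ on at most $2\ell+1$ vertices contains $\ell$ hubs, and these send at least $\ell\delta d^2/2$ edges out of its vertex set. Since $d^2\log(\delta d/6)\ge\frac13\log n$, \eqref{eq:count} bounds the probability of this by
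\[
n^{1+o(1)}\big(6/(\delta d)\big)^{\ell\delta d^2/2}\le n^{-5+o(1)}~.
\]

\item \emph{Any two vertices have at most six common neighbors.} This fails with probability at most $n^2(np^2)^7=n^{-5+o(1)}$.
\end{itemize}

Write $A=A'+A''+A'''$, where the three matrices contain the edges with zero, one, and two hub endpoints, respectively. By the first statement and \eqref{eq:LLV}, $\|A'-\E A\|\le C(\sqrt d+\sqrt\delta\,d)$ with probability at least $1-n^{-4}$. By the second statement, $\|A'''\|\le\ell$. Let $D$ be the block of $A''$ whose rows are the hubs and whose columns are the other vertices. By the last two statements, the row sums of $DD^T$ are at most $\Delta+6\ell$. So $\|A''\|=\|D\|\le\sqrt{\Delta+6\ell}$. Since $d\to\infty$, these bounds add up to \eqref{eq:Wbound}. \qed

\medskip
The second proof uses the leave-one-out method (see Abbe, Fan, Wang, and Zhong \cite{AFWZ} and Lei \cite{Lei}). Working with a fixed moment rather than with $\|v\|_\infty$ avoids any loss of a factor $\log n$.

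\medskip\noindent{\bf Proof of Lemma \ref{lem:deloc}.}
Let $n_0=n-\lfloor\sqrt n\rfloor$. For $V\subset[n]$ with $|V|\ge n_0$, let $A_V$ be the adjacency matrix of the induced graph $G[V]$. Let $\cG_V$ be the event that
\[
\mu_2(A_V)\le(1-\gamma)d\quad\text{and}\quad\mu_1(A_{V'})\ge(1-\gamma/2)d\ \text{ for all }V'\subset V\text{ with }|V'|\ge n_0~.
\]
This event depends only on $G[V]$. By interlacing, $\cG_V\subset\cG_{V'}$ for $V'\subset V$. Moreover, $\cG\subset\cG_{[n]}$. Indeed, on $\cG$ we have $\|A\|\le2d$, and $x=n^{-1/2}\IND_{V'}$ satisfies $\|x-u\|_2\le n^{-1/4}$. Hence
\[
\mu_1(A_{V'})\ge x^TAx\ge u^TAu-4dn^{-1/4}\ge(1-\gamma/2)d~.
\]

On $\cG_V$ the top eigenvalue of $A_V$ is simple. Let $v^V$ be its nonnegative unit eigenvector, and set
\[
\omega_j=\E\big[\|v^V\|_r^r\IND_{\cG_V}\big]\qquad\text{for }|V|=j~.
\]
Let $j>n_0$ and $i\in V$, and let $w$ be $v^{V\setminus\{i\}}$ extended by $w_i=0$. The vector $A_Vw-\mu_1(A_{V\setminus\{i\}})w$ vanishes except in coordinate $i$, where it equals $Y_i=\sum_lA_{i,l}w_l$. Since $w_i=0$, \eqref{eq:sin} gives, on $\cG_V$,
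\[
v_i^V\le\sin\angle(w,v^V)\le Y_i/g~.
\]
The $i$-th row of $A$ is independent of $G[V\setminus\{i\}]$. Rosenthal's inequality for sums of independent nonnegative variables \cite{BLM} bounds the conditional expectation of $Y_i^r$ by
\[
C_r\big((p\|w\|_1)^r+p\|w\|_r^r\big)\le C_r\big(d^rn^{-r/2}+p\|w\|_r^r\big)~.
\]
Using $\cG_V\subset\cG_{V\setminus\{i\}}$ and summing over $i$, we obtain
\[
\omega_j\le C_r(2/\gamma)^rn^{1-r/2}+C_rdg^{-r}\omega_{j-1}~.
\]
For large $n$ we have $C_rdg^{-r}\le1/2$. Since $\omega_{n_0}\le1$, iterating gives
\[
\omega_n\le2C_r(2/\gamma)^rn^{1-r/2}+2^{-\lfloor\sqrt n\rfloor}~,
\]
which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AFWZ} E. Abbe, J. Fan, K. Wang, and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.}, 48, 2020.

\bibitem{AKV} N. Alon, M. Krivelevich, and V. H. Vu. On the concentration of eigenvalues of random symmetric matrices. \emph{Israel J. Math.}, 131:259--267, 2002.

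\bibitem{ADK} J. Alt, R. Ducatez, and A. Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s-R\'enyi graphs. \emph{Ann. Probab.}, 51, 2023.

\bibitem{BBK} F. Benaych-Georges, C. Bordenave, and A. Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H{o}s-R\'enyi graphs. \emph{Ann. Probab.}, 47:1653--1676, 2019.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Dia} S. Diaconu. Two CLTs for sparse random matrices. arXiv:2210.09625.

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin. Spectral statistics of Erd\H{o}s-R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.}, 41:2279--2375, 2013.

\bibitem{Fri} E. Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J. Bourgain). \emph{J. Amer. Math. Soc.}, 12:1017--1054, 1999.

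\bibitem{FK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica}, 1:233--241, 1981.

\bibitem{HKM} R. S. Hazra, N. Kriukov, and M. Mandjes. Functional central limit theorem for the principal eigenvalue of dynamic Erd\H{o}s-R\'enyi random graphs. arXiv:2407.02686.

\bibitem{HM} E. Hiesmayr and T. McKenzie. The spectral edge of constant degree Erd\H{o}s-R\'enyi graphs. arXiv:2309.11007.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, and D. Minzer. Global hypercontractivity and its applications. arXiv:2103.04604.

\bibitem{KS} M. Krivelevich and B. Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12:61--72, 2003.

\bibitem{LLV} C. M. Le, E. Levina, and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017.

\bibitem{Lei} L. Lei. Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices. arXiv:1909.04798.

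\bibitem{LMZ} G. Lugosi, S. Mendelson, and N. Zhivotovskiy. Concentration of the spectral norm of Erd\H{o}s-R\'enyi random graphs. \emph{Bernoulli}, 26:2253--2274, 2020. arXiv:1801.02157.

\bibitem{Mas} P. Massart. The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality. \emph{Ann. Probab.}, 18:1269--1283, 1990.

\bibitem{Tal} M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22:1576--1587, 1994.

\end{thebibliography}

\end{document}
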